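\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Oo}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Hh}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathbf X}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Frobenius structures via integrals of the second kind]
{Frobenius structures on the spaces of abelian integrals\\
via integrals of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

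\begin{abstract}
R.~Fedorov proved that the spaces of abelian integrals with fixed periods
carry a natural pencil of flat connections and a twisted Frobenius structure.
We give an elementary proof. The pencil acts on normalized integrals of the
second kind and is defined by a single formula. It is flat because partial
derivatives commute, and it preserves the residue pairing by Riemann's bilinear
relation. Multiple critical points need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}
A Frobenius manifold has a flat metric and a multiplication of vector fields
whose structure constants are the third derivatives of one function. The notion
is due to B.~Dubrovin~\cite{Dubrovin}. Many examples are built in two steps,
following K.~Saito's theory of primitive forms~\cite{Saito} (see also
\cite{Sabbah}). First one finds a vector bundle with a pencil of flat
connections. Then one identifies it with the tangent bundle by means of a flat
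section. The second step is formal. The purpose of this paper is to make the
first step short for the spaces of abelian integrals.

\subsection{Spaces of abelian integrals}
These spaces parameterize pairs $(X,f)$, where $X$ is a curve and $f$ is a
multi-valued function whose differential is meromorphic and has prescribed
periods. Zero periods give Hurwitz spaces, which Dubrovin~\cite[Lecture~5]{Dubrovin}
treated using Darboux--Egoroff metrics and a list of primary differentials.
I.~Krichever~\cite{Krichever} allowed arbitrary periods, as a part of his theory
of the universal Whitham hierarchy. R.~Fedorov~\cite{Fedorov} proved the
coordinate-free theorem recalled in~\S\ref{objects}. He takes the direct image
of a $\mathcal D$-module, determines its splitting type on $\Pro^1$, modifies
it at infinity, and computes the limit connection through isomonodromic
deformations. For Hurwitz covers with simple critical points there is also an
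approach through the canonical bidifferential and Rauch's variational formulas,
due to V.~Shramchenko~\cite{Shramchenko} and developed in~\cite{DNOPS} and by
T.~Milanov~\cite{Milanov}.

Our proof uses neither direct images of $\mathcal D$-modules nor variational
formulas, and it does not require a basis of flat sections to be found in
advance. We consider the bundle of normalized integrals of the second kind with
poles bounded by the zeros of $df$. Differentiating such an integral along the
moduli space at constant $f$ makes its poles worse, but the excess is the
$f$-derivative of another integral of the same type. This gives the connection
and the Higgs field at once, and reduces flatness to the equality of mixed
derivatives.

The ingredients have earlier sources. The description of the tangent sheaf and
the residue pairing go back to~\cite{Saito}; for the former in our setting see
\cite[\S4.4]{Fedorov}. Differentiating at constant $f$ and recognizing the
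result by its poles and periods is the standard device of Whitham
theory~\cite{Dubrovin,Krichever}. Multiplied by $df$, our integrals become
Krichever's forms with jumps (cf.~\cite[\S4.6]{Fedorov}). For simple critical
points their differentials are the ones used in~\cite{Shramchenko} and in
Milanov's good basis, and their $f$-derivatives are familiar from topological
recursion~\cite{DNOPS}. Extracting a pencil from a subspace which
differentiation shifts by only one step is the principle behind Saito's good
bases and S.~Barannikov's construction~\cite{Barannikov}. Our contribution is
to use formula~\eqref{main} below as the \emph{definition} of the connection,
and to derive everything from it without assumptions on the critical points.

\section{Preliminaries and the main identity}
\subsection{Pencils and Frobenius manifolds}
All objects are complex analytic.

\begin{definition}
A \emph{pencil of connections} on a manifold $\M$ is a vector bundle $\W$ with
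a connection $\nabla$ and an $\Oo_\M$-linear map
$\Phi:\W\to\W\otimes\Omega_\M$ such that $\nabla+\Phi/z$ is flat for all
$z\in\Pro^1\setminus0$. A non-degenerate symmetric pairing on $\W$ is
\emph{compatible} with the pencil if it is $\nabla$-flat and all operators
$\Phi_\xi$ are self-adjoint. A local section $\rho$ is \emph{primitive} if
$\nabla\rho=0$ and $\xi\mapsto\Phi_\xi\rho$ is an isomorphism $\T\M\to\W$.
\end{definition}

A \emph{Frobenius manifold} is a manifold with a flat metric $(\cdot,\cdot)$ and
a commutative associative multiplication $\circ$ of vector fields with a flat
unit, such that in flat coordinates the tensor $(\xi\circ\eta,\zeta)$ is locally
the third derivative of a function. As in~\cite{Fedorov}, no Euler field is
required. A \emph{twisted Frobenius structure} is a global multiplication
together with a cover by Frobenius charts having this multiplication.

\subsection{The spaces and the theorem}\label{objects}
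Fix $g\ge0$ and $n\ge1$. Let $\A_{g,n}$ be the moduli space of triples
$(X,p,f)$. Here $X$ is a compact curve of genus $g$, $p\in X$, and $f$ is a
function on the maximal abelian cover of $(X,p)$ whose differential descends to
a meromorphic form on $X$ with only one pole, of order $n+1$, at $p$. The
choices of $(X,p)$, of $df$, and of the constant of integration show that
$\A_{g,n}$ is smooth of dimension
\[
 (3g-2)+(g+n)+1=4g+n-1.
\]
Near points with automorphisms we work in orbifold charts; all our
constructions are canonical, hence equivariant.

The $2g$ periods of $df$ are locally defined functions on $\A_{g,n}$. Let $\A$
be a leaf of the foliation by their level sets. It is smooth by
Lemma~\ref{tangent} below. Let $\hat\A$ be the cover of $\A$ given by the choice
of a maximal isotropic subgroup $\Delta\subset H_1(X,\Z)$. Periods over
$\Delta$ are called \emph{$a$-periods}.

\begin{theorem*}[Fedorov \cite{Fedorov}]
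{\rm(a)} The space $\hat\A$ carries a natural pencil of connections.

{\rm(b)} This pencil has a natural compatible pairing and defines a twisted
Frobenius structure on $\hat\A$. Namely, primitive sections exist near every
point, each of them makes its domain a Frobenius manifold, and the
multiplication does not depend on the primitive section.
\end{theorem*}

We use two classical facts about curves~\cite[Ch.~III]{FK}. Extend a basis
$a_1,\ldots,a_g$ of $\Delta$ to a symplectic basis $a_i,b_i$.
\begin{enumerate}
\item[(R1)] The $a$-periods give an isomorphism
$H^0(X,\Omega_X)\to\Hom(\Delta,\C)$.
\item[(R2)] If $dv$ and $dw$ are meromorphic forms without residues, then
\[
 2\pi\sqrt{-1}\sum_{q\in X}\res_q v\,dw=
 \sum_{i=1}^g\left(\oint_{a_i}dv\oint_{b_i}dw-\oint_{b_i}dv\oint_{a_i}dw\right).
\]
\end{enumerate}

\subsection{Notation}
We write $\phi:\X\to\hat\A$ for the universal curve, $\tilde p$ for its marked
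section, $\Omega$ for the sheaf of relative forms, and $d_X$ for the relative
differential. Put $\omega=d_Xf$, and let $Z\subset\X$ be the divisor of zeros
of $\omega$. It is finite and flat over $\hat\A$ of degree
\[
 N=2g+n-1,
\]
and its fibers need not be reduced.

A \emph{fiber coordinate} is a local function $y$ on $\X$ restricting to a
coordinate on the fibers; near $\tilde p$ we require $\tilde p=\{y=0\}$. A prime
denotes $\partial/\partial y$, so that $f'=0$ is a local equation of $Z$. Let
$\partial_f=(1/f')\,\partial/\partial y$ be the vertical vector field dual to
$\omega$.

\subsection{The main identity}
A vector field $\xi$ on $\hat\A$ has a unique lift $\partial_\xi$ to $\X$ that
kills $f$. It has poles along $Z$. Let $\W$ be the bundle of integrals of the
second kind with zero $a$-periods and poles bounded by $Z$, taken modulo
constants. We shall see that every section $u$ of $\W$ satisfies
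\begin{equation}\label{main}
 \partial_\xi u=\nabla_\xi u-\partial_f(\Phi_\xi u),
\end{equation}
where $\nabla_\xi u$ and $\Phi_\xi u$ are again sections of $\W$. The pencil is
the right-hand side with $1/z$ in place of $-\partial_f$.

\subsection{Organization of the paper}
Part~(a) of the Theorem is proved in~\S\ref{construction} and part~(b) in
\S\S\ref{metric}--\ref{charts}. The rest of the paper is not needed for the
proof. In~\S\ref{relation} and the Appendix we check that our pencil is the
same as Fedorov's. Several poles are allowed in~\S\ref{multi}, and
in~\S\ref{primitive} we recover the classical primitive sections.

\section{Construction of the pencil}\label{construction}
\subsection{The tangent sheaf}
Let $\xi$ be a tangent vector to $\A_{g,n}$ that kills the periods. Given a fiber
coordinate $y$, let $\tilde\xi$ be the lift of $\xi$ to the universal curve with
$\tilde\xi y=0$, and put $h=\tilde\xi f$. Branches of $f$ differ by periods, so
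$h$ does not depend on the branch. A change of $y$ adds a vertical field $\tau$
to $\tilde\xi$ and adds $\omega(\tau)$ to $h$. Therefore
\[
 \kappa(\xi)=h|_Z\qquad\text{and}\qquad\partial_\xi=\tilde\xi-h\,\partial_f
\]
are well defined, and $\partial_\xi f=0$. At $p$ the function $h$ has a pole of
order at most $n$, while $\partial_f$ has a zero of order $n+1$. Thus
$\partial_\xi$ is holomorphic outside $Z$ and tangent to $\tilde p$.

\begin{lemma}\label{tangent}
The leaves are smooth of dimension $N$, and $\kappa:\T\hat\A\to\phi_*\Oo_Z$ is
an isomorphism.
\end{lemma}
\begin{proof}
Fix a point $(X,p,f)$ of $\A_{g,n}$. The tangent vectors that kill the periods
form a space of dimension at least $(4g+n-1)-2g=N$. If $\kappa(\xi)=0$, then
$\partial_\xi$ is holomorphic along all of $X$. It then trivializes the
first-order deformation of $(X,p,f)$ given by $\xi$, so $\xi=0$. Hence $\kappa$
embeds our space into the $N$-dimensional space $H^0(X,\Oo_{Z\cap X})$. So
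$\kappa$ is bijective, and the period map is a submersion.
\end{proof}

Define $\circ$ by $\kappa(\xi\circ\eta)=\kappa(\xi)\kappa(\eta)$. It is
commutative and associative, with unit $e=\kappa^{-1}(1)$.

Outside $Z\cup\tilde p$, coordinates on $\hat\A$ together with $f$ are local
coordinates on $\X$. Consequently
\begin{equation}\label{commute}
 [\partial_\xi,\partial_\eta]=\partial_{[\xi,\eta]},\qquad
 [\partial_\xi,\partial_f]=0.
\end{equation}

\subsection{The bundle}
By an \emph{integral} we mean a section of
$\phi_*\bigl(\Oo_\X(*Z)/\phi^{-1}\Oo_{\hat\A}\bigr)$. In plain terms, it is a
multi-valued meromorphic function $u$ with poles only on $Z$, whose branches
differ by functions on the base, and which is taken modulo such functions. The
fields $\partial_\xi$ and $\partial_f$ act on integrals. If $u$ has period $c$
over some cycle, then $\partial_\xi u$ has period $\xi c$, and $\partial_fu$ has
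period zero. So both fields preserve the vanishing of $a$-periods.

\begin{definition}
Let $\W$ be the sheaf of integrals with zero $a$-periods and poles bounded
by $Z$.
\end{definition}

The next lemma is the classical existence and uniqueness of normalized
integrals of the second kind, with parameters.

\begin{lemma}\label{bundle}
Taking principal parts gives an isomorphism
$\W\to\phi_*\bigl(\Oo_\X(Z)/\Oo_\X\bigr)$.
\end{lemma}
\begin{proof}
Since $d_X$ identifies $\Oo_\X/\phi^{-1}\Oo_{\hat\A}$ with $\Omega$, we have an
exact sequence
\[
 0\to\phi_*\Omega\to\phi_*\bigl(\Oo_\X(Z)/\phi^{-1}\Oo_{\hat\A}\bigr)\to
 \phi_*\bigl(\Oo_\X(Z)/\Oo_\X\bigr)\to R^1\phi_*\Omega=\Oo_{\hat\A}.
\]
The last map sends a principal part $s$ to the sum of the residues of $d_Xs$,
which is zero. So $s$ has a preimage locally on the base, and by~(R1) exactly
one preimage has zero $a$-periods.
\end{proof}

Thus $\W$ is a vector bundle of rank $N$, and a locally free
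$\phi_*\Oo_Z$-module of rank one. Let $\Phi_\xi$ be multiplication by
$\kappa(\xi)$; that is, $\Phi_\xi u$ is the section of $\W$ with the same
principal parts as $hu$. Then
\begin{equation}\label{higgs}
 \Phi_\xi\Phi_\eta=\Phi_{\xi\circ\eta}=\Phi_\eta\Phi_\xi.
\end{equation}

\subsection{The connection}
\begin{lemma}\label{key}
If $u$ is a section of $\W$, then so is
$\nabla_\xi u:=\partial_\xi u+\partial_f(\Phi_\xi u)$.
\end{lemma}
\begin{proof}
This is an integral with zero $a$-periods, so we only have to bound its poles.
Near a point of $Z$ write $u=a/f'$ and $\Phi_\xi u=hu+r$, with $a$ and $r$
holomorphic. Since $\tilde\xi(f')=h'$, we get
\begin{equation}\label{local}
\begin{split}
 \nabla_\xi u&=\tilde\xi u-h\,\partial_fu+\partial_f(hu+r)
 =\tilde\xi u+\frac{uh'+r'}{f'}\\
 &=\frac{\tilde\xi a}{f'}-\frac{ah'}{(f')^2}+\frac{ah'}{(f')^2}+\frac{r'}{f'}
 =\frac{\tilde\xi a+r'}{f'}.
\end{split}
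\end{equation}
The numerator is holomorphic, as required.
\end{proof}

The expression $\nabla_\xi u$ is $\Oo_{\hat\A}$-linear in $\xi$ and obeys the
Leibniz rule in $u$, because $\partial_f\Phi_\xi$ is $\Oo_{\hat\A}$-linear. So
$\nabla$ is a connection on $\W$, and~\eqref{main} holds.

\begin{proposition}\label{flat}
The connection $\nabla+\Phi/z$ is flat for every $z\in\Pro^1\setminus0$.
\end{proposition}
\begin{proof}
Let $\xi$ and $\eta$ be commuting vector fields. By~\eqref{higgs}, the
curvature evaluated on them is $R+S/z$, where
\[
 R=[\nabla_\xi,\nabla_\eta],\qquad
 S=[\nabla_\xi,\Phi_\eta]-[\nabla_\eta,\Phi_\xi].
\]
Applying~\eqref{main} twice and using~\eqref{commute}, we find
\[
 \partial_\xi\partial_\eta u=\nabla_\xi\nabla_\eta u
 -\partial_f(\Phi_\xi\nabla_\eta u+\nabla_\xi\Phi_\eta u)
 +\partial_f^2(\Phi_\xi\Phi_\eta u).
\]
The left-hand side and the last term are symmetric in $\xi$ and $\eta$. Hence
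$\partial_f(Su)=Ru$. Near $Z$ this says that $d_X(Su)=(Ru)\,\omega$ for a
suitable branch of $Ru$. The latter form is regular, because the poles of $Ru$
are bounded by $Z$. So $Su$ has no poles, and $Su=0$ by Lemma~\ref{bundle}.
Then $Ru=0$ as well.
\end{proof}

This proves part~(a) of the Theorem.

\section{The Frobenius structure}
\subsection{The pairing}\label{metric}
For sections $u,v$ of $\W$ put
\[
 \langle u,v\rangle=\sum_{q\in Z\cap X}\res_q\,uv\,\omega .
\]
As $u\omega$ and $v\omega$ are regular along $Z$, this depends only on the
principal parts of $u$ and $v$. It is holomorphic on the base, being a sum of
contour integrals.

\begin{lemma}\label{pairing}
This pairing is non-degenerate and compatible with the pencil.
\end{lemma}
\begin{proof}
For $u=a/f'$ and $v=b/f'$ the local term is $\res\,ab\,dy/f'$. This is a
non-degenerate symmetric form on $\C\{y\}/(f')$, and all multiplication operators
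are self-adjoint for it. It remains to prove flatness.

Write the sum of the residues as an integral over small circles around the
zeros of $\omega$ in a given fiber. Carry these circles to the nearby fibers
keeping $f$ constant. Differentiating under the integral sign and
using~\eqref{main}, we obtain
\begin{align*}
 \xi\langle u,v\rangle&=\sum\res\,\partial_\xi(uv)\,\omega\\
 &=\langle\nabla_\xi u,v\rangle+\langle u,\nabla_\xi v\rangle
 -\sum\res\,v\,d_X(\Phi_\xi u)-\sum\res\,u\,d_X(\Phi_\xi v).
\end{align*}
The last two sums vanish by~(R2), since the four integrals in them have zero
$a$-periods and no poles outside $Z$.
\end{proof}

\subsection{From the pencil to Frobenius charts}\label{charts}
What is left is the standard formal argument (cf.~\cite{Sabbah}), which we give
in full. For $m\in\hat\A$, choose an element of $\W_m$ that generates it as a
module over $H^0(X,\Oo_{Z\cap X})$, and extend it to a local $\nabla$-flat
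section. By Lemma~\ref{tangent} this section is primitive near $m$.

Now let $\rho$ be any primitive section. Transport $\nabla$ and the pairing to
the tangent sheaf by $\xi\mapsto\Phi_\xi\rho$. We get a metric
$(\xi,\eta)=\langle\Phi_\xi\rho,\Phi_\eta\rho\rangle$ and a flat connection
preserving it. By~\eqref{higgs}, $\Phi$ is transported to $\circ$, which was
defined without reference to $\rho$. For commuting $\xi$ and $\eta$ the identity
$S\rho=0$ reads
\[
 \nabla_\xi\Phi_\eta\rho=\nabla_\eta\Phi_\xi\rho .
\]
So the connection has no torsion, and the metric is flat. The unit is flat
because $\Phi_e\rho=\rho$.

Take flat coordinates $t_A$, and abbreviate $\partial/\partial t_A$ to $A$ in
subscripts. The sections $\Phi_A\rho$ are $\nabla$-flat. The tensor
$(\xi\circ\eta,\zeta)$ has components
$c_{ABC}=\langle\Phi_A\Phi_B\rho,\Phi_C\rho\rangle$. They are totally symmetric,
since the operators $\Phi_A$ commute and are self-adjoint. Further,
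\[
 \frac{\partial c_{ABC}}{\partial t_D}=
 \bigl\langle[\nabla_D,\Phi_A]\,\Phi_B\rho,\Phi_C\rho\bigr\rangle
\]
is symmetric in $A$ and $D$, because $S=0$. By the Poincar\'e lemma, locally
$c_{ABC}=\partial^3F/\partial t_A\partial t_B\partial t_C$ for some function
$F$. The associativity of $\circ$ is the WDVV equation for $F$. This completes
the proof of the Theorem.\qed

\subsection{Relation with the construction of Fedorov}\label{relation}
Let us recall the pencil of~\cite[\S3]{Fedorov}. Consider the complex
\begin{equation}\label{complex}
 \Oo_X(-p)\xrightarrow{zd_X+\omega}\Omega_X(np),
\end{equation}
whose second term is rescaled by $1/z$ near $z=\infty$. Its first
hypercohomology groups form a bundle $\Hh$ on $\hat\A\times\Pro^1$. For
$z\ne0,\infty$ they are the de Rham cohomology groups of $X\setminus p$ twisted
by $d+df/z$, so they carry the Gauss--Manin connection. At $z=\infty$, let $L$
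be the subspace represented by the \v Cech cocycles $(0,c_{jk})$ with constant
$c_{jk}$ and zero $a$-periods. It corresponds to non-singular connections with
trivial $a$-monodromy. Fedorov's pencil is the subsheaf $\V\subset\Hh$ of
sections whose values at infinity lie in $L$.

\begin{proposition}\label{same}
The pull-back of $\W$ to $\hat\A\times\Pro^1$ is naturally isomorphic to $\V$.
The isomorphism takes $\nabla+\Phi/z$ to the Gauss--Manin connection.
\end{proposition}
The proof is given in the Appendix.

\section{Several poles}\label{multi}
Now let $\omega$ have poles of orders $n_i+1\ge1$ at points $p_1,\ldots,p_k$,
where $k\ge1$. The residues count among the periods, so integrals of the third
kind are included. We mark the punctured curves, so that their universal covers
form a family, and take for $f$ a primitive of $\omega$ on the cover. Let
$\hat\A'$ be a leaf of the period foliation, with $\Delta\subset H_1(X,\Z)$
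chosen as before. In~\cite[\S5]{Fedorov} the cover is specified instead by a
reference point $p_0\ne p_1,\ldots,p_k$, whose position is one more modulus.
Denote the resulting space by $\hat\A^+$.

\begin{proposition}\label{poles}
{\rm(a)} Both parts of the Theorem hold for $\hat\A'$.

{\rm(b)} The space $\hat\A^+$ carries a natural pencil with primitive sections
near every point, and a natural multiplication of vector fields.
\end{proposition}
\begin{proof}
(a) The pole of $f$ played a role only in Lemma~\ref{tangent} and the paragraph
before it. Near $p_i$ we have $f=r_i\log y+y^{-n_i}f_i$, with $f_i$ holomorphic
and $\xi r_i=0$. So $h$ has a pole of order at most $n_i$, and $\partial_\xi$ is
again holomorphic and tangent to the marked section. The moduli space has
dimension $4g-3+2k+\sum n_i$, and there are $2g+k-1$ periods. The difference
$2g-2+k+\sum n_i$ is the degree of $Z$. Hence Lemma~\ref{tangent} holds, and the
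rest of the proof is unchanged.

(b) Replace $Z$ by $Z+\tilde p_0$ in~\S\ref{construction}, and require that
$\tilde p_0=\{y=0\}$ near $p_0$. Then $\kappa$ is well defined, and
$\kappa(\xi)=0$ makes $\partial_\xi$ holomorphic and tangent to $\tilde p_0$.
The dimension and the degree both grow by one, so Lemma~\ref{tangent} holds.
Near $p_0$ we have $u=a/(yf')$, and the computation~\eqref{local} gives
$\nabla_\xi u=(\tilde\xi a+yr')/(yf')$. In the proof of Proposition~\ref{flat}
the form $d_X(Su)$ now has at most a simple pole at $p_0$. This still forces
$Su$ to be regular. Primitive sections are found as in~\S\ref{charts}.
\end{proof}

\begin{remark}
A metric on $\hat\A^+$ is mentioned in~\cite[\S5]{Fedorov}. However, the pencil
in~(b) has no compatible pairing in general. Take $X=\Pro^1$, $f=y^2/2+t$, and
$p_0=\{y=s\}$ with $s\ne0$. Then $\W$ has the basis $u_0=1/(y-s)$, $u_1=1/y$.
For $\xi=\partial/\partial s$ we have
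\[
 \Phi_\xi u_0=su_0,\quad\Phi_\xi u_1=0,\qquad
 \nabla_\xi u_0=(u_0-u_1)/s,\quad\nabla_\xi u_1=0.
\]
Self-adjointness gives $\langle u_0,u_1\rangle=0$. Differentiating, we get
$\langle u_1,u_1\rangle=0$, so the pairing is degenerate. Thus the reference
point has to be forgotten, as in~(a), to obtain a Frobenius structure.
\end{remark}

\section{Classical primitive sections}\label{primitive}
We return to a single pole and use the coordinate $x=f^{-1/n}$ at $p$. Let
$\chi$ be a local section of $\phi_*\Omega(n\tilde p)$ whose $a$-periods and
whose polar coefficients in $x$ are constant. Then $\rho=\chi/\omega$ is a
single-valued section of $\W$, and it is flat. Indeed, the form
\[
 (\nabla_\xi\rho)\,\omega=(\partial_\xi\rho)\,\omega+d_X(\Phi_\xi\rho)
\]
is regular along $Z$ by Lemma~\ref{key}. The first summand is the derivative of
$\chi$ at constant $f$, so both summands are regular at $p$ and have zero
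$a$-periods. By~(R1) the form vanishes.

The section $\rho$ is primitive exactly where $\chi$ and $\omega$ have no common
zeros. There the metric is given by the residue formula of Dubrovin and
Krichever,
\[
 (\xi,\eta)=\sum\res\,\frac{\kappa(\xi)\,\kappa(\eta)\,\chi^2}{\omega}.
\]

\section{Appendix: Proof of Proposition~\ref{same}}
On each line $\{m\}\times\Pro^1$ the hypercohomology sequence
of~\eqref{complex} is
\[
 0\to H^0(X,\Omega_X(np))\otimes\Oo_{\Pro^1}(1)\to\Hh\to
 H^1(X,\Oo_X(-p))\otimes\Oo_{\Pro^1}\to0 .
\]
By~(R1), $L$ is a complement to $H^0(X,\Omega_X(np))$ in the fiber at infinity.
Hence $\V$ has degree zero on this line.

Let $u$ be a section of $\W$. Cover $X$ by discs $U_j$, only one of which
contains $p$. Choose branches $u_j$ on them, the branch near $p$ vanishing
at $p$. The differences $c_{jk}=u_j-u_k$ are constant along the fibers, so
$(u_j\omega,c_{jk})$ is a cocycle of~\eqref{complex} for all $z\in\C$. Its class
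$\iota(u)$ does not depend on the choices. Near infinity the cocycle reads
$(u_j\omega/z,c_{jk})$, so $\iota(u)$ is a section of $\V$. At $z=0$ the
hypercohomology is $H^0(X,\Omega_X|_{Z\cap X})$ and $\iota(u)=u\omega|_Z$, so
$\iota$ is bijective there by Lemma~\ref{bundle}. On each line $\det\iota$ is
thus a non-zero section of a line bundle of degree zero. Therefore $\iota$ is an
isomorphism.

By continuity, it suffices to compare the connections for generic $z$, over the
dense open set where the number of distinct zeros of $\omega$ is locally
constant. There we restrict our classes to the affine curves
$X\setminus(Z\cup p)$, where cohomology is the space of forms modulo the image
of $zd_X+\omega$. The restriction respects the Gauss--Manin connection
$\nabla^{GM}$. It is injective, because $zd_X+\omega$ takes a function with a
pole at a zero of $\omega$ to a form with a pole at that point. Subtracting the
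coboundary of $(u_j)$, we see that $\iota(u)$ restricts to $-z[d_Xu]$.

The connection $\nabla^{GM}_\xi$ can be computed with any lift of $\xi$ that is
regular on the affine curves. For the lift $\partial_\xi$, which kills $f$, it
is just the Lie derivative. Also, for a section $v$ of $\W$ the function
$\partial_fv$ is single-valued and
$(zd_X+\omega)\partial_fv=z\,d_X\partial_fv+d_Xv$. So
$[d_X\partial_fv]=-z^{-1}[d_Xv]$, and~\eqref{main} gives
\[
 \nabla^{GM}_\xi[d_Xu]=[d_X\partial_\xi u]
 =\bigl[d_X(\nabla_\xi u+z^{-1}\Phi_\xi u)\bigr].
\]
This proves the proposition.\qed

\medskip
If $p$, $np$ and $Z$ are replaced by $\sum_{i\ge1}p_i$,
$p_0+\sum_{i\ge1}n_ip_i$ and $Z+p_0$, the same argument identifies the pencil of
Proposition~\ref{poles}(b) with that of~\cite[\S5]{Fedorov}.

\end{document}
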